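\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[equation]{Set-up}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Ol}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\NE}{\overline{NE}}

\title{An elementary proof of the lifting theorem\\
for zero loci of ample vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a submanifold of codimension $r$, cut out on a complex projective
manifold $X$ by a section of an ample vector bundle of rank $r$. A theorem of
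Andreatta and Occhetta lifts extremal faces of $Z$ to $X$. We derive it from
Mori's cone theorem by means of one linear relation on a ruled surface and the
Poincar\'e lemma for polynomials. The comparison of the faces needs no
contraction theorem, no fiber-locus inequality and no positivity of Chern
classes.
\end{abstract}

\section{Introduction}

Special projective manifolds are often studied by induction on the dimension:
one recognizes a fibration or a blow-down on an ample divisor, and then shows
that the ambient manifold carries one too. The same problem arises for a
submanifold $Z\subset X$ of codimension $r$ which is cut out by a section of an
ample vector bundle $\E$ of rank $r$.

Suppose that $K_Z$ is not nef, and consider an extremal face of $\NE(Z)$
supported by $K_Z+\tau H_Z$. Andreatta and Occhetta \cite[Theorem 3.4]{AO} proved
that, if
\begin{equation}\label{ampleH}
H_Z \text{ extends to an ample line bundle } H \text{ on } X,
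\end{equation}
then $K_X+\det\E+\tau H$ supports an extremal face of $\NE(X)$, and that the two
faces coincide when $\tau\ge2$ and $\dim Z\ge 3$. Their results on scrolls,
quadric fibrations and del Pezzo fibrations all start from this theorem. We
prove it here, as theorem (\ref{lifting}), with fewer and more elementary tools.

The original proof takes only a few lines because it quotes three substantial
results. An extremal ray of $X$ is contracted by the Kawamata--Shokurov theorem.
The fibers are shown to be large by the inequality of Ionescu and Wi\'sniewski
\cite{Io}, \cite{Wi}. They are shown to meet $Z$ by the numerical positivity of
ample bundles \cite[Example 12.1.3]{Ful}, which rests on the hard Lefschetz
theorem \cite{BG}, \cite{FL}. We compare the faces without any of the three. We
keep Mori's cone theorem and his dimension estimate for spaces of maps, on which
the original proof also depends, and add two short lemmas, proved in full in
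section 2. In section 3 they give a decomposition of $\NE(X)$, independent of
$H$ and $\tau$, from which the theorem is read off. The contraction theorem and
Sommese's Lefschetz theorem serve only to supply the morphisms and the
identification named in the last clause of the statement.

The extension problem goes back to Sommese \cite{So1} for divisors and to Lanteri
and Maeda \cite{LM} for vector bundles; for later work see \cite{AO2},
\cite{ANO} and the survey \cite{BI}. The idea of intersecting $Z$ with a large
subvariety whose curves all lie in one ray is taken from \cite{Wi} and
\cite{AO}, and unsplit families of rational curves are used to extend fibrations
in \cite{BFL}. The statements of our two lemmas are known, and their sources are
given after each proof. What this note contributes is the short route through
them.

\section{Notations and generalities}

We work over $\mathbb C$; varieties and curves are irreducible and reduced, and
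$X$ is a smooth projective variety. We write $\equiv$ for numerical equivalence
and $\NE(X)\subset N_1(X)$ for the closed cone of curves. By Kleiman's criterion
a divisor is ample if and only if it is positive on $\NE(X)\setminus\{0\}$. An
{\sf extremal face} is a nonzero cone $F=D^\perp\cap\NE(X)$, with $D$ a nef
$\mathbb Q$-divisor, such that $K_X$ is negative on $F\setminus\{0\}$; we say
that $D$ {\sf supports} $F$. The {\sf contraction} of an extremal ray is the
morphism with connected fibers, onto a normal projective variety, which
contracts exactly the curves with class in the ray \cite[Theorem 3.7]{KM}.

We use two results of Mori.

\begin{theorem}[{\cite{Mo2}, \cite[Theorem 1.24]{KM}}]\label{cone}
For every ample line bundle $A$ on $X$ there are finitely many rational curves
$C_j\subset X$ such that
$$\NE(X)=\NE(X)_{K_X+A\ge0}+\sum_j\R_{\ge0}[C_j].$$
\end{theorem}

\begin{theorem}[{\cite{Mo1}, \cite[II.1.7]{Ko}}]\label{hom}
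Fix $x\in X$ and $\beta\in N_1(X)$. The morphisms $g:\Proj^1\to X$ with $g(0)=x$
and $g_*[\Proj^1]=\beta$ form a quasi-projective scheme whose dimension at each
point is at least $-K_X\cdot\beta$.
\end{theorem}

For an ample vector bundle $\E$ of rank $r$ on a projective variety we need only
the basic properties in \cite{Ha}: the line bundle $\det\E$ and the pull-backs
of $\E$ by finite maps are ample, and for every coherent sheaf $\mathcal F$ we
have Serre vanishing, $H^q(S^k\E\otimes\mathcal F)=0$ for $q>0$ and $k\gg0$. On
the normalization of a rational curve $C$ the bundle splits into $r$ line
bundles of positive degree, so
\begin{equation}\label{det}
\det\E\cdot C\ge r.
\end{equation}

\begin{lemma}\label{zeros}
Let $\E$ be an ample vector bundle of rank $r$ on a projective variety $Y$ of
dimension $d\ge r$. Then the zero set of every section $s$ of $\E$ is nonempty,
of dimension at least $d-r$.
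\end{lemma}

\begin{proof}
The zero set is locally given by $r$ equations, so it is enough to show that it
is nonempty. Suppose it is empty. Then $\Q=\E/\Ol_Ys$ is a vector bundle of rank
$r-1$. For $k\ge r$ consider the sequence of vector bundles
$$0\to\Ol_Y\xrightarrow{\,s^k\,}S^k\E\to S^{k-1}\E\otimes\Q\to\cdots\to
S^{k-r+1}\E\otimes\Lambda^{r-1}\Q\to0,$$
where $v_1\cdots v_m\otimes\omega$ is sent to
$\sum_j v_1\cdots\widehat{v_j}\cdots v_m\otimes(\bar v_j\wedge\omega)$, the bar
denoting the class in $\Q$.

The sequence is exact. Indeed, complete $s$ to a local frame
$s,x_1,\dots,x_{r-1}$, and set $s=1$, $\bar x_j=dx_j$. Then
$S^{k-p}\E\otimes\Lambda^p\Q$ becomes the module of polynomial $p$-forms in
$x_1,\dots,x_{r-1}$ of weight at most $k$, where $x_j$ and $dx_j$ have weight one.
The first map is the inclusion of the constants and the others are the exterior
derivative in the $x_j$. This preserves weights, and it is exact in each
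positive weight by the Poincar\'e lemma for polynomials.

Tensor the sequence with a line bundle $L$ and take $k\gg0$. By Serre vanishing
we get a resolution of $L$ by $r$ sheaves without higher cohomology, so
$H^q(Y,L)=0$ for $q\ge r$. Now choose a finite surjection $\pi:Y\to\Proj^d$ and
take $L=\pi^*\Ol(-d-1)$. The trace makes $\Ol(-d-1)$ a direct summand of
$\pi_*L$, so $H^d(Y,L)\neq0$, a contradiction.
\end{proof}

\begin{remark}
This is the statement quoted in \cite{AO} from \cite{Ful}. It can also be obtained
from the topology of the affine variety $\Proj(\E)\setminus\{s=0\}$, following
Lazarsfeld \cite{La}; the sequence above is the de Rham complex of that variety
relative to $Y$, truncated by weight. Another approach by coherent cohomology,
using $q$-ample line bundles, is due to Ottem \cite[sections 4 and 5]{Ot}.
\end{remark}

\begin{definition}
The class in $N_1(X)$ of a rational curve is {\sf indecomposable} if it is not a
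sum of two or more classes of rational curves, repetitions allowed.
\end{definition}

By induction on the degree with respect to an ample line bundle, the class of
any rational curve is a sum of indecomposable ones.

\begin{lemma}\label{locus}
Let $C\subset X$ be a rational curve with indecomposable class $\beta$, let
$x\in C$, and let $Y$ be the union of the rational curves of class $\beta$
through $x$. Then
\begin{itemize}
\item[a)] $Y$ is closed, and every curve in $Y$ has class in $\R_{>0}\beta$;
\item[b)] $\dim Y\ge-K_X\cdot\beta-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M\ne\emptyset$ be the scheme of maps in (\ref{hom}), and define $e:M\to X$
by $e(g)=g(\infty)$. As $\beta$ is indecomposable, each $g\in M$ is birational
onto its image. Reparametrizing, we see that $Y=\{x\}\cup e(M)$; in particular
$Y$ is constructible.

Take any curve $\Gamma\subset M$, with smooth projective model $T$. Blowing up
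points, we resolve the evaluation map $T\times\Proj^1\dashrightarrow X$ to a
morphism $u:S\to X$. Let $\sigma_0,\sigma_\infty\subset S$ be the strict
transforms of $T\times\{0\}$ and $T\times\{\infty\}$. Then $u(\sigma_0)=\{x\}$,
and $u(\sigma_\infty)$ is the closure of $e(\Gamma)$.

For each fiber $f$ of $S\to T$, the cycle $u_*f$ is a sum of rational curves and
has class $\beta$. Hence $u$ contracts all the components of $f$ but one, which
has multiplicity one and maps onto a rational curve of class $\beta$. Since $f$
is connected and meets $\sigma_0$, this curve equals $u(f)$ and contains $x$.
Thus $u(S)\subset Y$.

Since $T\times\{\infty\}\equiv T\times\{0\}$, the difference
$\sigma_\infty-\sigma_0$ is equivalent to a combination of components of fibers.
A component not contracted by $u$ is a whole fiber minus contracted components.
Therefore
\begin{equation}\label{relation}
\sigma_\infty-\sigma_0+N\equiv af,\qquad\text{and so}\qquad
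u_*[\sigma_\infty]=a\beta,
\end{equation}
where $a\in\mathbb Z$ and $N$ is a combination of components of fibers, all
contracted by $u$. Both assertions come from this relation.

a) Let $B\subset X$ be a curve with $B\cap Y$ infinite, and choose
$\Gamma\subset e^{-1}(B)$ dominating $B$. Then $B=u(\sigma_\infty)\subset Y$, and
$[B]\in\R_{>0}\beta$ by (\ref{relation}). As $Y$ is constructible, any point of
$\overline Y\setminus Y$ would lie on such a curve $B$. So $Y$ is closed.

b) By (\ref{hom}) it suffices to show that the fibers of $e$ have dimension at
most one. Let $\Gamma$ be a curve in a fiber $e^{-1}(y)$. Then $u$ contracts
$\sigma_\infty$, so $a=0$. Separating positive and negative coefficients in
(\ref{relation}) we get $G_1\equiv G_2$, where $G_1,G_2$ are nonzero effective
divisors without common components, both contracted by $u$. For $A$ ample on $X$
we have
$$G_1^2=G_1\cdot G_2\ge0,\qquad u^*A\cdot G_1=0,$$
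so the Hodge index theorem excludes $(u^*A)^2>0$. Thus $u(S)$ is a curve, and the
maps in $\Gamma$ all have the same image.

Any two points of a variety lie on a curve, so the maps in an irreducible
component of $e^{-1}(y)$ also have the same image. If $\nu$ is its normalization,
they are of the form $\nu\circ h$, where $h\in\mathrm{Aut}(\Proj^1)$ sends $0$ and
$\infty$ into the finite sets $\nu^{-1}(x)$ and $\nu^{-1}(y)$. These
automorphisms form a set of dimension at most one.
\end{proof}

\begin{remark}
Part b) is Mori's bend and break \cite{Mo1}, and is a weak form of the
Ionescu--Wi\'sniewski inequality for unsplit families \cite[IV.2.6]{Ko}. For part
a) see \cite[Lemma 1.4.5]{BSW} and \cite[II.4, IV.3.13]{Ko}. The use of a ruled
surface comes from these sources; the proof above is arranged so that a single
relation does all the work, with no Chow variety and no quotient by
$\mathrm{Aut}(\Proj^1)$.
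\end{remark}

\section{Lifting of contractions}

\begin{setup}\label{setup}
From now on $\E$ is an ample vector bundle of rank $r$ on $X$, and
$i:Z\hookrightarrow X$ is the zero scheme of a section $s$ of $\E$. We suppose
$Z$ smooth of codimension $r$. Its normal bundle is then $\E_Z$, so
$K_Z=(K_X+\det\E)_Z$.
\end{setup}

If $\dim Z\ge3$, the map $i_*:N_1(Z)\to N_1(X)$ is an isomorphism by Sommese's
Lefschetz theorem \cite{So2}, \cite{LM}, and the two spaces are identified. A
contraction $\varphi:Z\to W$ {\sf lifts} to a contraction $\phi:X\to V$ if
$\phi\circ i=\pi\circ\varphi$ for a finite morphism $\pi:W\to V$.

The two lemmas give a cone theorem relative to $Z$.

\begin{proposition}\label{relcone}
In the situation of (\ref{setup}) there are finitely many rational curves
$C_j\subset X$, possibly none, with $(K_X+\det\E)\cdot C_j=-1$ and
$$\NE(X)=\NE(X)_{K_X+\det\E\ge0}\;+\;i_*\NE(Z)\;+\;\sum_j\R_{\ge0}[C_j].$$
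\end{proposition}

\begin{proof}
Apply (\ref{cone}) with $A=\det\E$. Replacing each $[C_j]$ by its indecomposable
summands, we may assume that all the $[C_j]$ are indecomposable.

If $-K_X\cdot C_j\ge r+2$, lemma (\ref{locus}) gives a closed subvariety of
dimension at least $r+1$ whose curves all have class in $\R_{>0}[C_j]$. By lemma
(\ref{zeros}), $s$ vanishes on one of these curves. So $[C_j]\in i_*\NE(Z)$, and
$C_j$ can be dropped from the list.

If $-K_X\cdot C_j\le r+1$, then $(K_X+\det\E)\cdot C_j\ge-1$ by (\ref{det}). Unless
equality holds, $[C_j]$ lies in the first summand and can be dropped too.
\end{proof}

In \cite{AO} the coefficient $\tau$ is a positive integer (see Remark 2.3 there),
so the following contains \cite[Theorem 3.4]{AO}.

\begin{theorem}[Lifting of contractions]\label{lifting}
In the situation of (\ref{setup}), let $F_Z$ be an extremal face of $\NE(Z)$
supported by $D_Z=K_Z+\tau H_Z$, where $\tau\ge1$ is rational and $H_Z$ satisfies
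(\ref{ampleH}). Then:
\begin{itemize}
\item[a)] $D=K_X+\det\E+\tau H$ is nef and not ample, and it supports an extremal
face $F_X$ of $\NE(X)$;
\item[b)] if $\tau>1$, then $F_X=i_*F_Z$;
\item[c)] if $\tau>1$ and $\dim Z\ge3$, then $F_X=F_Z$ in $N_1(X)=N_1(Z)$, and the
contraction of each extremal ray of $F_Z$ lifts to $X$.
\end{itemize}
\end{theorem}

\begin{proof}
We evaluate $D$ on the three summands in (\ref{relcone}). It is positive on the
nonzero classes of the first, because $H$ is ample. It is nonnegative on the
second, because it restricts to the nef divisor $D_Z$. On the third,
$$D\cdot C_j=-1+\tau H\cdot C_j\ge\tau-1\ge0.$$
So $D$ is nef. It is not ample, since $D_Z$ is not. On the nonzero classes of
$F_X=D^\perp\cap\NE(X)$ the divisor $K_X$ agrees with $-\det\E-\tau H$, which is
negative. This proves a).

If $\tau>1$, then $D\cdot C_j>0$ for all $j$. Hence, when a class of $F_X$ is
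decomposed as in (\ref{relcone}), its first and third terms vanish. The class is
therefore $i_*\gamma$ with $\gamma\in\NE(Z)$ and $D_Z\cdot\gamma=0$, that is, with
$\gamma\in F_Z$. The inclusion $i_*F_Z\subset F_X$ is clear, and b) follows.

If moreover $\dim Z\ge3$, then b) reads $F_X=F_Z$. An extremal ray $R$ of $F_Z$ is
thus extremal in the face $F_X$, hence in $\NE(X)$, and $K_X$ is negative on it.
Let $\phi$ be its contraction on $X$. The curves of $Z$ contracted by
$\phi\circ i$ are exactly those with class in $R$. So the Stein factorization of
$\phi\circ i$ consists of the contraction of $R$ on $Z$ followed by a finite map.
\end{proof}

\section{Some final considerations}

The bounds on $\tau$ in a) and b) cannot be lowered without further hypotheses.

\begin{example}
Let $X=\Proj^1\times\Proj^1$, let $\E=\Ol(1,1)$ and let $Z$ be the diagonal. Take
$H=\Ol(1,b)$ with $b\ge1$, and $\tau=2/(b+1)$. Then $D_Z\equiv0$ supports
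$F_Z=\NE(Z)$, and $D$ has bidegree $(\tau-1,\tau b-1)$. If $b\ge2$, then $\tau<1$
and $D$ is not nef. If $b=1$, then $\tau=1$ and $F_X$ is the whole
two-dimensional cone, while $i_*F_Z$ is a ray. The curves $C_j$ of
(\ref{relcone}) are here the two rulings.
\end{example}

\begin{remark}
When $r=1$ and $\dim X\ge4$ the third summand in (\ref{relcone}) can be omitted;
see \cite{ANO} and \cite[section 3]{BI}. The proof given in \cite{BI} uses the
classification of contractions with one-dimensional fibers, and the result is
not needed for (\ref{lifting}). In the other direction, our proof of
(\ref{relcone}) uses neither the smoothness nor the dimension of $Z$, so that
proposition holds for the zero set of an arbitrary section of $\E$.
\end{remark}

\begin{thebibliography}{BdFL08}

\bibitem[ANO06]{ANO}
M.~Andreatta, C.~Novelli and G.~Occhetta.
Connections between the geometry of a projective variety and of an ample section.
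{\em Math. Nachr.}, {\bf 279} (2006), 1387--1395.

\bibitem[AO99]{AO}
M.~Andreatta and G.~Occhetta.
Ample vector bundles with sections vanishing on special varieties.
{\em Internat. J. Math.}, {\bf 10} (1999), 677--696. Numbering as in
arXiv:math/9807082.

\bibitem[AO02]{AO2}
M.~Andreatta and G.~Occhetta.
Extending extremal contractions from an ample section.
{\em Adv. Geom.}, {\bf 2} (2002), 133--146.

\bibitem[BdFL08]{BFL}
M.~C. Beltrametti, T.~de Fernex and A.~Lanteri.
Ample subvarieties and rationally connected fibrations.
{\em Math. Ann.}, {\bf 341} (2008), 897--926. arXiv:0704.0661.

\bibitem[BI09]{BI}
M.~C. Beltrametti and P.~Ionescu.
A view on extending morphisms from ample divisors. arXiv:0907.2338.

\bibitem[BSW92]{BSW}
M.~C. Beltrametti, A.~J. Sommese and J.~A. Wi\'sniewski.
Results on varieties with many lines and their applications to adjunction theory.
In {\em Lecture Notes in Math.} {\bf 1507}, Springer, 1992, 16--38.

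\bibitem[BG71]{BG}
S.~Bloch and D.~Gieseker.
The positivity of the Chern classes of an ample vector bundle.
{\em Invent. Math.}, {\bf 12} (1971), 112--117.

\bibitem[Ful84]{Ful}
W.~Fulton. {\em Intersection theory}. Springer, 1984.

\bibitem[FL83]{FL}
W.~Fulton and R.~Lazarsfeld.
Positive polynomials for ample vector bundles.
{\em Ann. of Math.}, {\bf 118} (1983), 35--60.

\bibitem[Har66]{Ha}
R.~Hartshorne. Ample vector bundles.
{\em Publ. Math. IH\'ES}, {\bf 29} (1966), 63--94.

\bibitem[Ion86]{Io}
P.~Ionescu. Generalized adjunction and applications.
{\em Math. Proc. Cambridge Philos. Soc.}, {\bf 99} (1986), 457--472.

\bibitem[Kol96]{Ko}
J.~Koll\'ar. {\em Rational curves on algebraic varieties}. Springer, 1996.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori. {\em Birational geometry of algebraic varieties}.
Cambridge Univ. Press, 1998.

\bibitem[LM95]{LM}
A.~Lanteri and H.~Maeda.
Ample vector bundles with sections vanishing on projective spaces or quadrics.
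{\em Internat. J. Math.}, {\bf 6} (1995), 587--600.

\bibitem[Laz84]{La}
R.~Lazarsfeld. Some applications of the theory of positive vector bundles.
In {\em Lecture Notes in Math.} {\bf 1092}, Springer, 1984, 29--61.

\bibitem[Mor79]{Mo1}
S.~Mori. Projective manifolds with ample tangent bundles.
{\em Ann. of Math.}, {\bf 110} (1979), 593--606.

\bibitem[Mor82]{Mo2}
S.~Mori. Threefolds whose canonical bundles are not numerically effective.
{\em Ann. of Math.}, {\bf 116} (1982), 133--176.

\bibitem[Ott12]{Ot}
J.~C. Ottem. Ample subvarieties and $q$-ample divisors.
{\em Adv. Math.}, {\bf 229} (2012), 2868--2887. arXiv:1105.2500.

\bibitem[Som76]{So1}
A.~J. Sommese. On manifolds that cannot be ample divisors.
{\em Math. Ann.}, {\bf 221} (1976), 55--72.

\bibitem[Som78]{So2}
A.~J. Sommese. Submanifolds of abelian varieties.
{\em Math. Ann.}, {\bf 233} (1978), 229--256.

\bibitem[Wi\'s91]{Wi}
J.~A. Wi\'sniewski. On contractions of extremal rays of Fano manifolds.
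{\em J. reine angew. Math.}, {\bf 417} (1991), 141--157.

\end{thebibliography}
\end{document}
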